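# Exact series for the Ising susceptibility integrals and a termwise bound for the Painlevé III tau function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrals $D_n$ of the Ising class are the $n$-particle contributions to the critical amplitudes of the susceptibility of the two-dimensional Ising model. Closed forms are known for $n\le 4$, and Bailey, Borwein and Crandall (2006) conjectured that the $D_n$ decay at a definite exponential rate. We prove that every $D_n$ is the sum of an absolutely convergent series $\sum_{k\ge0}b_k\Delta_k^{-n}$. Here $\Delta_k=\cosh(\pi\sqrt{8k+7}/2)/2\pi$, and the coefficients $b_k$ are explicit and independent of $n$. This settles the conjecture, gives series for the two critical amplitudes, and shows that $D_n$ obeys no linear recurrence with polynomial coefficients. We also determine the asymptotics of the companion integrals $E_n$. The main ingredient is a bound on the individual terms in the conformal block expansion of the Painlevé III tau function, in a regime where its argument and its monodromy exponent are both large.

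## 1. Introduction

### 1.1. Motivation

This paper answers a question posed by Bailey, Borwein and Crandall (2006): at what rate do the integrals

$$D_n=\frac{4}{n!}\int_{(0,\infty)^n}\prod_{i<j}\Big(\frac{u_i-u_j}{u_i+u_j}\Big)^2\Big(\sum_{j}(u_j+u_j^{-1})\Big)^{-2}\prod_{j=1}^n\frac{du_j}{u_j}\tag{1.1}$$

and

$$E_n=2\int_{[0,1]^{n-1}}\prod_{i<j}\Big(\frac{u_i-u_j}{u_i+u_j}\Big)^2dt_2\cdots dt_n,\qquad u_1=1,\quad u_k=t_2\cdots t_k,\tag{1.2}$$

decay as $n\to\infty$? On numerical grounds, those authors conjectured a decay of the form $\Delta^{-n}$ with $\Delta$ close to $5$. We find that $\Delta$ is the first member of an explicit infinite sequence of rates, which together determine $D_n$ *exactly* for every $n$.

### 1.2. Main results

All results are gathered here, each with a reference to its proof.

#### 1.2.1. The integrals $D_n$

We treat the slightly more general family

$$D_n(s)=\frac{\Gamma(s)}{n!}\int_{\mathbb R^n}\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}{2}\,\Big(\sum_j\cosh\theta_j\Big)^{-s}d^n\theta ,\qquad D_n=D_n(2).\tag{1.3}$$

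The answer involves the Nekrasov series

$$\mathcal B(\mu,t)=\sum_{j\ge0}B_j(\mu)t^j=\sum_{Y,Z}\Big(\frac{\dim Y\,\dim Z}{|Y|!\,|Z|!}\Big)^2\frac{t^{|Y|+|Z|}}{\Pi_{YZ}(\mu)^2},\tag{1.4}$$

$$\Pi_{YZ}(\mu)=\prod_{(a,b)\in Y}(Y'_b-a+Z_a-b+1+i\mu)\prod_{(a,b)\in Z}(Z'_b-a+Y_a-b+1-i\mu).$$

The sum runs over pairs of Young diagrams, a prime denotes transposition, and $\dim Y$ counts the standard tableaux of shape $Y$. Each $B_j$ is a rational function of $\mu^2$ with rational coefficients. For example,

$$B_0=1,\qquad B_1=-\frac2{\mu^2},\qquad B_2=\frac{2\mu^2-1}{\mu^2(\mu^2+1)^2}.$$

With $G$ denoting the Barnes function, put

$$P_k(\mu)=\sum_{0\le j\le k/2}\frac{4^{k-2j}}{(k-2j)!}\,B_j(\mu),\qquad c(\mu)=\frac{2^{1/12}e^{3\zeta'(-1)}}{G(1+i\mu)\,G(1-i\mu)}.\tag{1.5}$$

**(I) Exact series for $D_n$.** Let $s>1/4$ and, for $k\ge0$,

$$\mu_k=\sqrt{s+2k-\tfrac14},\qquad \Delta_k=\frac{\cosh\pi\mu_k}{2\pi},\qquad b_k=\frac{8^s\pi\tanh\pi\mu_k}{2\mu_k}\,c(\mu_k)\,P_k(\mu_k).\tag{1.6}$$

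Then $b_k=O(\Delta_k^{4/5})$, and for *every* $n\ge1$

$$D_n(s)=\sum_{k=0}^\infty b_k\,\Delta_k^{-n}.\tag{1.7}$$

The series converges absolutely. This is proved in Section 6.1.

In statements (II)–(IV) we set $s=2$, so that $\mu_k=\frac12\sqrt{8k+7}$.

**(II) Critical amplitudes.** Up to a common explicit factor, the susceptibility amplitudes above and below the critical temperature are the sums $I_+$ and $I_-$ of $\pi D_n/(2\pi)^n$ over odd and over even $n\ge1$. They equal

$$I_+=32\pi^2\sum_{k=0}^\infty\frac{c(\mu_k)P_k(\mu_k)}{\mu_k\sinh\pi\mu_k},\qquad I_-=64\pi^2\sum_{k=0}^\infty\frac{c(\mu_k)P_k(\mu_k)}{\mu_k\sinh2\pi\mu_k}.\tag{1.8}$$

See Section 6.2.

**(III) Decay of $D_n$ and absence of a recurrence.** As $n\to\infty$,

$$D_n=b_0\Delta_0^{-n}+O(\Delta_1^{-n}),\qquad \Delta_0=\frac1{2\pi}\cosh\frac{\pi\sqrt7}{2}\approx5.07922,\tag{1.9}$$

with $b_0\approx8.3987$ and $\Delta_1\approx34.906$. The sequence $D_n$ satisfies no nontrivial linear recurrence whose coefficients are polynomials in $n$. See Sections 6.2 and 6.3.

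#### 1.2.2. The integrals $E_n$

**(IV) Decay of $E_n$.** For some $q<1$ one has $E_n=e_0\,\Delta_0^{-n}(1+O(q^n))$, where

$$e_0=\frac{2\pi\tanh\pi\mu_0}{\mu_0}\,\exp\int_0^\infty\frac{(\cosh(y/2)-\cos\mu_0y)^2}{y\sinh^2y}\,dy\approx11.810 .\tag{1.10}$$

In particular, $D_n/E_n\to b_0/e_0\approx0.711$. See Section 7.

#### 1.2.3. Why does the series converge?

Define

$$\Phi(\mu,r)=c(\mu)\Big(\frac r8\Big)^{-\mu^2-1/4}e^{r^2/16}\,\mathcal B\big(\mu,(r/8)^4\big)=c(\mu)\sum_{k\ge0}P_k(\mu)\Big(\frac r8\Big)^{2k-\mu^2-1/4}.\tag{1.11}$$

The sum $\sum_{m\in\mathbb Z}\Phi(\mu+2im,r)$ is known to be a Fredholm determinant, and it is bounded on the line $\operatorname{Re}r=\pi\operatorname{Re}\mu$. Our main technical result limits the cancellation in this sum.

**(V) The termwise bound.** For all sufficiently large $x$,

$$\sum_{m\in\mathbb Z}|\Phi(\mu+2im,r)|\le12^x\qquad\text{if}\quad\operatorname{Re}\mu=x,\quad \operatorname{Re}r=\pi x,\quad 0\le\arg r\le\frac\pi6.\tag{1.12}$$

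This is proved in Section 5.

### 1.3. A guide to the paper

Section 2 reviews what is known about the three families of Ising integrals. Section 3 continues the generating function of the $D_n(s)$ to a meromorphic function and finds its poles. These suggest (1.7), and Section 4 tests the formula for small $n$. Section 5, the core of the paper, proves the termwise bound. Section 6 deduces (I)–(III), and Section 7 treats $E_n$. Section 8 lists open problems. Two calculations are deferred to the appendices.

## 2. Comparative overview of $C_n$, $D_n$ and $E_n$

### 2.1. Physical origin

Near the critical temperature, the zero-field susceptibility of the square lattice Ising model diverges like $|T-T_c|^{-7/4}$. Wu, McCoy, Tracy and Barouch (1976) expressed the two amplitudes of this divergence through the sums $I_\pm$, or equivalently through integrals of a Painlevé III transcendent. The universal ratio $I_+/I_-\approx37.69365$ is known to high precision by numerical integration (Orrick *et al* 2001). More generally, the sums of $D_n(s)/(2\pi)^n$ over odd and even $n$ are the moments of the two connected scaling functions of the model.

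### 2.2. Known results

We list the families in order of increasing difficulty.

- **The integrals $C_n$** are obtained by deleting the product over $i<j$ in (1.1). They reduce to one-dimensional Bessel moments and tend to $2e^{-2\gamma}$ (Bailey *et al* 2006).

- **The integrals $E_n$** are rational linear combinations of alternating Euler sums. Panzer (2015) proved this and evaluated them for $n\le8$.

- **The integrals $D_n$** have the closed forms
$$D_1=2,\quad D_2=\tfrac13,\quad D_3=8+\tfrac43\pi^2-27L_{-3}(2),\quad D_4=\tfrac49\pi^2-\tfrac16-\tfrac72\zeta(3),$$
collected by Bailey *et al* (2006). We know of no earlier exact evaluation for $n\ge5$.

For large $n$, Bailey *et al* (2006) bounded $D_n$ and $E_n$ above and below by geometric sequences with different ratios. Dolgov and Savostyanov (2020) computed $D_n$ in high dimension by tensor interpolation, and their data support a decay constant near $5.079$. To our knowledge, this constant had been neither proved to exist nor identified.

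### 2.3. The Painlevé III tau function

Our starting point comes from a separate line of work. McCoy, Tracy and Wu (1977) related the integrands in (1.3) to a one-parameter family of Painlevé III transcendents. The short-distance constant of the corresponding determinants was found by Tracy (1991), Zamolodchikov (1994) and Tracy and Widom (1998).

Gamayun, Iorgov and Lisovyy (2013) discovered the expansion of the general tau function in the series (1.4). It was proved by Bershtein and Shchechkin (2015) and by Gavrylenko and Lisovyy (2018). Bonelli, Grassi and Tanzini (2017) combined the two strands in Theorem 3.1 below.

We also use the connection formulae of Novokshenov (1985), in the form given by Its and Prokhorov (2016). These describe the solution for *fixed* monodromy. The series (1.7) requires control when the monodromy exponent grows in proportion to the argument, which Section 5 supplies.

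## 3. Generating function for $D_n$: a tau function representation

Throughout Sections 3–6, $s>1/4$ is fixed and $z_k=\cosh\pi\mu_k=2\pi\Delta_k$. Note that $z_0>1$.

### 3.1. Generalities and known results

For $\operatorname{Re}r>0$ let

$$f_n(r)=\frac1{n!}\int_{\mathbb R^n}\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}2\prod_je^{-r\cosh\theta_j}\,d^n\theta,\qquad F(r,z)=1+\sum_{n\ge1}\Big(\frac z{2\pi}\Big)^nf_n(r).$$

Then $D_n(s)=\int_0^\infty r^{s-1}f_n(r)\,dr$. By Cauchy's identity

$$\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}2=\det\Big[\frac1{\cosh\frac12(\theta_i-\theta_j)}\Big]_{i,j=1}^n,\tag{3.1}$$

the function $F$ is a Fredholm determinant. Since $|f_n(r)|\le(2K_0(\operatorname{Re}r))^n/n!$ and $K_0(r)\le\sqrt{\pi/2r}\,e^{-r}$, it is entire in $z$, and

$$|F(r,z)-1|\le\exp\big(|z|e^{-\operatorname{Re}r}\big)-1,\qquad\operatorname{Re}r\ge1.\tag{3.2}$$

**Theorem 3.1 (Bonelli, Grassi and Tanzini 2017, Section 3).** *For $\mu>0$ and $r>0$,*

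$$F(r,\cosh\pi\mu)=\sum_{m\in\mathbb Z}\Phi(\mu+2im,r).\tag{3.3}$$

The short-distance asymptotics that fixes the normalisation in (3.3) was proved by Tracy and Widom (1998).

### 3.2. An a priori bound

**Lemma 3.1.** *Let $\varepsilon>0$ and $\mu=x+iy$ with $x\ge\varepsilon$. Put $\varphi=\arg r$ and $\ell=\ln(8x/|r|)$. Then*

$$\sum_k|P_k(\mu)|\,w^k\le\exp(4w+2w^2/x^2),\qquad w\ge0,\tag{3.4}$$

$$\ln|c(\mu)|=\operatorname{Re}\big[\mu^2(\ln\mu-\tfrac32)\big]+O(|\mu|),\tag{3.5}$$

$$\ln|\Phi(\mu,r)|\le\ell(x^2-y^2)-\tfrac32x^2+2xy\varphi+\frac{\operatorname{Re}r^2}{16}+\frac2{x^2}\Big|\frac r8\Big|^4-\frac14\ln\Big|\frac r8\Big|+O(|\mu|).\tag{3.6}$$

*The implied constants depend on $\varepsilon$ only.*

**Proof.** We bound $\mathcal B$ as in Its, Lisovyy and Tykhyy (2015, Proposition 1). Every factor of $\Pi_{YZ}$ has modulus at least $x$, and $\sum_{|Y|=j}(\dim Y)^2=j!$. Hence

$$\sum_j|B_j(\mu)||t|^j\le\exp(2|t|/x^2),$$

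which gives (3.4). Formula (3.5) is derived in Appendix A.

By (3.5),

$$\ln\big|c(\mu)(r/8)^{-\mu^2}\big|=h(y)+2xy\varphi+O(|\mu|),\qquad h(y)=\operatorname{Re}\Big[\mu^2\Big(\ln\frac{8\mu}{|r|}-\frac32\Big)\Big].$$

The function $h$ is even, and $h''(y)=-2\ln(8|\mu|/|r|)\le-2\ell$. Thus $h(y)\le(\ell-\frac32)x^2-\ell y^2$, and (3.6) follows. ∎

By (3.5), $c(x+iy)$ decays faster than any Gaussian as $|y|\to\infty$, locally uniformly in $x>0$. All sums over $m$ and $k$ in this section therefore converge absolutely and locally uniformly. In particular, (3.3) extends by analyticity to $\operatorname{Re}\mu>0$ and $\operatorname{Re}r>0$.

### 3.3. Meromorphic continuation and insufficiency of the a priori bound

Define

$$\mathcal D(z)=\sum_{n\ge1}D_n(s)\Big(\frac z{2\pi}\Big)^n,\qquad g_R(\mu)=8^sc(\mu)\sum_{k\ge0}P_k(\mu)\frac{(R/8)^{\mu_k^2-\mu^2}}{\mu_k^2-\mu^2}.$$

**Lemma 3.2.** *The series $\mathcal D(z)$ converges for $|z|<z_0$ and extends meromorphically to $\mathbb C$. Its only possible poles are the points $z_k$, with principal parts $b_kz_k/(z_k-z)$. For $R>0$, $\operatorname{Re}\mu>0$ and $z=\cosh\pi\mu$,*

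$$\mathcal D(z)=\sum_{m\in\mathbb Z}g_R(\mu+2im)-\frac{R^s}s+\int_R^\infty r^{s-1}\big(F(r,z)-1\big)\,dr.\tag{3.7}$$

**Proof.** For $0<\mu<\mu_0$, formula (3.3) gives $F(r,\cosh\pi\mu)=O(r^{-\mu^2-1/4})$ as $r\to0$, and $\mu^2+\frac14<s$. Using also (3.2) and $f_n\ge0$, we see that the series converges for $|z|<z_0$, and that there

$$\mathcal D(z)=\int_0^\infty r^{s-1}(F(r,z)-1)\,dr.$$

Let $0<\operatorname{Re}\mu<\mu_0$. Then $|z|\le\cosh(\pi\operatorname{Re}\mu)<z_0$, and $\operatorname{Re}[\mu_k^2-(\mu+2im)^2]$ is positive and bounded away from zero. Integrating (3.3) and (1.11) term by term over $(0,R)$ yields (3.7).

The right-hand side of (3.7) is meromorphic and $2i$-periodic in $\operatorname{Re}\mu>0$. It thus defines a meromorphic function of $z\in\mathbb C\setminus[-1,1]$. The segment $[-1,1]$ lies inside the disc of convergence, so $\mathcal D$ is meromorphic in $\mathbb C$.

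Poles can occur only at $\mu\in\mu_k+2i\mathbb Z$. Near $\mu_k$, the singular term is

$$\frac{8^sc(\mu_k)P_k(\mu_k)}{2\mu_k(\mu_k-\mu)}=\frac{b_kz_k}{z_k-z}+O(1).\qquad∎$$

Lemma 3.2 already shows that (1.7) holds as an *asymptotic* series for $n\to\infty$. To obtain an identity, we need $\mathcal D(z)=o(|z|)$ on large contours, where $|z|\approx e^{\pi x}/2$ and $x=\operatorname{Re}\mu$.

In view of (3.2), the natural choice in (3.7) is $R=\pi x$. At $r=\pi x$ and $y=0$, however, (3.6) only gives a bound of about $e^{0.1x^2}$. This exceeds every power of $|z|$, so the a priori bound proves (1.7) for no value of $n$.

## 4. Testing the series on particular cases

Before turning to the proof, we compare the partial sums of (1.7), at $s=2$, with the known values. This section is not used later.

| $k$ | $\Delta_k$ | $b_k$ | sum up to $k$, $n=1$ | $n=2$ | $n=3$ |
|---|---|---|---|---|---|
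| 0 | 5.0792 | 8.40 | 1.654 | 0.32555 | 0.064095 |
| 1 | 34.906 | 8.93 | 1.909 | 0.33288 | 0.064305 |
| 2 | 148.75 | 9.13 | 1.971 | 0.33329 | 0.064307 |
| 3 | 500.10 | 9.24 | 1.989 | 0.33333 | 0.064307 |
| $D_n$ | | | 2 | 0.33333 | 0.064307 |

The $b_k$ vary slowly, although Lemma 3.1 would allow them to grow exponentially in $k$.

## 5. A twist of the tau function, and the termwise bound

### 5.1. Statement of the main estimate and its discussion

Let

$$S_x=\{r:\ \operatorname{Re}r=\pi x,\ 0\le\arg r\le\pi/6\}.$$

**Theorem 5.1 (termwise bound).** *For all sufficiently large $x$, all $\mu$ with $\operatorname{Re}\mu=x$ and all $r\in S_x$,*

$$\sum_{m\in\mathbb Z}|\Phi(\mu+2im,r)|\le12^x .$$

To prove this, we regard the terms as the Fourier coefficients of the *twisted sum*

$$T(r;\mu,\nu)=\sum_{m\in\mathbb Z}e^{-2\pi im\nu}\,\Phi(\mu+2im,r).\tag{5.1}$$

At $\nu=0$ this equals $F$, which is bounded on $S_x$. For other $\nu$ it is still a tau function. When $|\nu|$ is small, the associated transcendent stays small on $S_x$, and this bounds $T$ on a quarter of the period in $\nu$. By Lemma 3.1, $T$ is essentially a trigonometric polynomial of degree $3x/4$. Chebyshev's inequality then extends the bound to the whole period at a cost $e^{O(x)}$.

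### 5.2. The sinh-Gordon equation and its connection formulae

We use the following published results. Part (a) is the expansion of Gamayun *et al* (2013), in the normalisation of Its *et al* (2015, Sections 2.4 and 3.1). Part (b) is due to Novokshenov (1985). It is stated in Its and Prokhorov (2016, Section 1), whose exponent $\nu$ is our $-i\lambda$.

**Theorem 5.2.** *Let $0<\operatorname{Re}\sigma<\frac12$, $\eta\in\mathbb C$, $t=(\xi/8)^4$, and*

$$\tau=\sum_{m\in\mathbb Z}e^{4\pi im\eta}\,\frac{t^{(\sigma+m)^2}\,\mathcal B(2i(\sigma+m),t)}{G(1+2\sigma+2m)\,G(1-2\sigma-2m)} .$$

*(a) The formula $e^{-iu}=4\xi^{-1}\partial_\xi(\xi\partial_\xi\ln\tau)$ defines a solution of $u_{\xi\xi}+u_\xi/\xi+\sin u=0$. It satisfies*

$$\partial_\xi\ln\tau=\frac\xi4\Big[\Big(\frac{iu_\xi}2+\frac1\xi\Big)^2+\frac{\cos u}2\Big],\qquad e^{iu}\sim-e^{4\pi i\eta}\frac{\Gamma^2(1-2\sigma)}{\Gamma^2(2\sigma)}\Big(\frac\xi8\Big)^{8\sigma-2}\quad(\xi\to0).$$

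*(b) Suppose that $\sin2\pi\eta/\sin2\pi\sigma=e^{-i\pi\lambda}$ with $|\operatorname{Re}\lambda|<\frac12$. Then, as $\xi\to+\infty$ and modulo $2\pi$,*

$$u=\beta_+e^{i\xi}\xi^{\lambda-1/2}+\beta_-e^{-i\xi}\xi^{-\lambda-1/2}+O\big(\xi^{3|\operatorname{Re}\lambda|-3/2}\big),$$

$$\beta_\pm=-e^{-i\pi\lambda/2\mp i\pi/4}\,2^{1\pm2\lambda}\,\frac{\Gamma(1\mp\lambda)}{\sqrt{2\pi}}\,\frac{\sin2\pi(\sigma\mp\eta)}{\sin2\pi\eta},\qquad\beta_+\beta_-=4i\lambda .$$

We now translate this into our variables. Let $\operatorname{Re}\mu>0$ and $0<|\operatorname{Im}\mu|<1$, and let $\epsilon$ be the sign of $\operatorname{Im}\mu$. Put

$$\sigma=-\frac{i\epsilon\mu}2,\qquad\eta=\sigma-\frac{\epsilon\nu}2,\qquad r=e^{i\pi/2}\xi,\qquad\psi=\frac{iu}2 .$$

Then $0<\operatorname{Re}\sigma<\frac12$ and $(\mu+2i\epsilon m)^2=-4(\sigma+m)^2$. Moreover,

$$(r/8)^{4(\sigma+m)^2}=e^{2\pi i\sigma^2}e^{4\pi im\sigma}\,t^{(\sigma+m)^2}.$$

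Hence $T$ is a nonzero constant multiple of $\xi^{-1/4}e^{-\xi^2/16}\tau$. With a prime denoting $\partial_r$, part (a) becomes

$$e^{-2\psi}=1-\frac4r\big(r(\ln T)'\big)',\qquad\psi''+\frac{\psi'}r=\frac12\sinh2\psi,\tag{5.2}$$

$$(\ln T)'=\frac Hr+\frac{\psi'}2,\qquad H:=\frac{r^2}4\big(\psi'^2-\sinh^2\psi\big).\tag{5.3}$$

The function $\psi$ is defined modulo $\pi i$. The functions $e^{2\psi}$, $\psi'$, $\partial_\nu\psi$ and $H$ are meromorphic in $(\ln r,\nu)$.

Part (b) says that, for fixed $(\mu,\nu)$ and $r\to i\infty$, one branch of $\psi$ satisfies

$$r^{1/2}\psi=a_+e^rr^\lambda+a_-e^{-r}r^{-\lambda}+O\big(|r|^{3|\operatorname{Re}\lambda|-1}\big),\tag{5.4}$$

where $a_\pm=\frac i2e^{i\pi/4\mp i\pi\lambda/2}\beta_\pm$. Explicitly, $a_+a_-=\lambda$ and

$$e^{-i\pi\lambda}=\frac{\sinh\pi(\mu-i\nu)}{\sinh\pi\mu},$$

$$a_+=\frac{4^\lambda\Gamma(1-\lambda)}{\sqrt{2\pi}}\,\frac{\sin\pi\nu}{\sinh\pi\mu},\qquad a_-=\frac{4^{-\lambda}\Gamma(1+\lambda)}{\sqrt{2\pi}}\,\frac{\sinh\pi(2\mu-i\nu)}{\sinh\pi(\mu-i\nu)} .$$

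Suppose that $\nu$ is complex with $|\nu|\le1/7$ and that $x=\operatorname{Re}\mu$ is large. Then part (b) applies, and

$$\lambda=\nu+O(e^{-2\pi x}),\qquad|\lambda|\le\kappa:=\frac3{20},\qquad|a_\pm|\,e^{\pm\pi x}\le M,\tag{5.5}$$

with an absolute constant $M$. Thus neither term of (5.4) is exponentially large on the line $\operatorname{Re}r=\pi x$.

### 5.3. Asymptotics uniform in the monodromy

The error in (5.4) is not known to be uniform in $\mu$. We use (5.4) only to identify limits at infinity, and recover uniformity from the differential equation.

**Lemma 5.1.** *Let $x=\operatorname{Re}\mu$ be sufficiently large, $0<|\operatorname{Im}\mu|<1$, $|\nu|\le1/7$ and $r\in S_x$. Then $T\ne0$, and one branch of $\psi$ satisfies*

$$|\psi|+|\psi'|=O(x^{-7/20}),\qquad H=-\nu r+O(x^{9/10}).\tag{5.6}$$

*The implied constants and the threshold for $x$ are absolute.*

**Proof.** We work in the quadrant $0\le\arg r\le\pi/2$. Put

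$$w=r^{1/2}\psi,\qquad p=\frac{w+w'}2,\qquad q=\frac{w-w'}2,$$

$$U=p+\frac{q^3+6pq^2-2p^3}{12r},\qquad V=q+\frac{p^3+6p^2q-2q^3}{12r},\tag{5.7}$$

$$A_+=Ue^{-r}r^{-\lambda},\qquad A_-=Ve^rr^\lambda .$$

Suppose that, for some constant $\Lambda\ge1$,

$$|p|,|q|\le\Lambda|r|^\kappa ,\tag{5.8}$$

and that $|r|$ is large in terms of $\Lambda$. Then $U-p$ and $V-q$ are $O(|r|^{3\kappa-1})$. Since $6\kappa-2=-11/10$, Appendix B gives

$$(A_+A_-)'=O(|r|^{-11/10}),\qquad A_\pm'=\pm\frac{A_+A_--\lambda}{r}\,A_\pm+O\big(e^{\mp\operatorname{Re}r}|r|^{-11/10}\big).\tag{5.9}$$

These constants depend on $\Lambda$ only.

We shall use the following continuation principle. Since $|r^{\pm\lambda}|\le2|r|^\kappa$, the two inequalities

$$|A_\pm|\,e^{\pm\operatorname{Re}r}\le\Lambda/4\tag{5.10}$$

imply $|U|,|V|\le\frac12\Lambda|r|^\kappa$. So wherever (5.8) and (5.10) both hold, (5.8) is strict. Consequently, if (5.8) holds at the start of a path, the solution continues holomorphically along it and obeys (5.8) for as long as (5.10) holds.

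*Step 1: the imaginary axis.* Fix $(\mu,\nu)$, and let $e(r)=O(|r|^{3\kappa-1})$ be the error term in (5.4). By (B.1), $e''=e+O(|r|^{3\kappa-1})$. Taylor's formula on intervals of unit length then gives $e'=O(|r|^{3\kappa-1})$. Hence $A_\pm=a_\pm+O(|r|^{4\kappa-1})$, and $A_\pm\to a_\pm$ as $r\to i\infty$.

*Step 2: moving to the line $\operatorname{Re}r=R$, where $R=\pi x$.* Keep $(\mu,\nu)$ fixed, and choose $\Lambda$, depending on these parameters, so large that (5.10) holds whenever $0\le\operatorname{Re}r\le R$ and $|A_\pm-a_\pm|\le1$. On the horizontal segment from $iv$ to $R+iv$, equations (5.9) give $A_\pm'=O(1/v)$. The segment has fixed length. So for large $v$ the solution continues along it, and

$$A_\pm(R+iv)\to a_\pm\qquad(v\to+\infty).$$

*Step 3: descending the line.* Now take the absolute constant $\Lambda=4(M+1)$. By Step 2 and (5.5), conditions (5.8) and (5.10) hold at $R+iv$ for all large $v$. Consider the maximal ray $\{R+iv:\ v>v_0\}$, $v_0\ge0$, on which they hold. For $v\ge0$,

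$$\int_v^\infty|R+iv'|^{-11/10}\,dv'=O\big(|R+iv|^{-1/10}\big).$$

Integrate the first equation in (5.9) from infinity and use $a_+a_-=\lambda$. On the ray, this gives

$$UV=A_+A_-=\lambda+O(|r|^{-1/10}).\tag{5.11}$$

The second equation now gives $e^{\pm R}A_\pm'=O(|r|^{-11/10})$, so that

$$e^{\pm R}|A_\pm-a_\pm|=O(R^{-1/10}).$$

These constants are absolute. For large $R$ we obtain $e^{\pm R}|A_\pm|\le M+\frac12$, so (5.10) never becomes an equality. Therefore (5.8) and (5.11) hold for all $v\ge0$.

*Step 4: conclusion.* On $S_x$, $|r|$ is comparable to $x$. We have $\psi=r^{-1/2}w$ and $\psi'=r^{-1/2}(w'-w/2r)$, so (5.8) gives the first estimate in (5.6). Also,

$$\frac{4H}r=w'^2-w^2+O(x^{4\kappa-1})=-4pq+O(x^{4\kappa-1})=-4UV+O(x^{4\kappa-1}).$$

With (5.11) and (5.5), this gives the second estimate. Finally, (5.3) shows that $T'/T$ is holomorphic along the paths used, so $T$ has no zeros on them. ∎

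### 5.4. Integrating over the twist

The next identity is a form of the parameter derivative formula of Its and Prokhorov (2016). We include a proof in order to fix the constant in our normalisation.

**Lemma 5.2.** *For $\operatorname{Re}\mu>0$ and $0<|\operatorname{Im}\mu|<1$,*

$$\partial_\nu\ln T=\partial_\nu H+\tfrac12(r\psi'+1)\,\partial_\nu\psi+\pi\mu .\tag{5.12}$$

**Proof.** The differential equation in (5.2) gives

$$H'=-\frac r2\sinh^2\psi,\qquad\Big(\frac r2\,\psi'\,\partial_\nu\psi\Big)'=\frac r4\,\partial_\nu\big(\psi'^2+\sinh^2\psi\big).$$

The $r$-derivative of the right-hand side of (5.12) is therefore $\partial_\nu(H/r+\psi'/2)$. By (5.3), this is also the $r$-derivative of the left-hand side. It remains to compare the two sides as $r\to0$.

In that limit the term $m=0$ dominates (5.1), so $\partial_\nu\ln T\to0$. By Theorem 5.2(a),

$$e^{2\psi}=\gamma\,e^{-2\pi i\epsilon\nu}\,r^{8\sigma-2}(1+o(1)),$$

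where $\gamma\ne0$ depends on $\mu$ only. This formula comes from the convergent series (5.1). It thus holds in sectors of $r$ and locally uniformly in $\nu$, and may be differentiated.

It follows that $r\psi'+1\to4\sigma=-2i\epsilon\mu$ and $\partial_\nu\psi\to-\pi i\epsilon$. Since $|\operatorname{Re}(8\sigma-2)|<2$, we also have $H\to(4\sigma-1)^2/4$ and $\partial_\nu H\to0$. The right-hand side of (5.12) tends to $-\pi\mu+\pi\mu=0$, as required. ∎

**Lemma 5.3.** *Let $x=\operatorname{Re}\mu$ be sufficiently large, $|\operatorname{Im}\mu|\le1$ and $r\in S_x$. Then, for real $\nu$ with $|\nu|\le1/8$,*

$$|T(r;\mu,\nu)|\le\exp O(x^{9/10}),$$

*with an absolute implied constant.*

**Proof.** By continuity we may assume $0<|\operatorname{Im}\mu|<1$. Lemma 5.1 and (5.2) show that $e^{-2\psi}$ is holomorphic and close to $1$ in the disc $|\nu|<1/7$. The small branch of $\psi$ is therefore holomorphic there. Cauchy's estimate gives $\partial_\nu\psi=O(x^{-7/20})$ for $|\nu|\le1/8$, so the middle term of (5.12) is $O(x^{3/10})$.

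Integrating (5.12) from $0$ to $\nu$ and using (5.6), we find

$$\ln\frac{T(r;\mu,\nu)}{T(r;\mu,0)}=\nu(\pi\mu-r)+O(x^{9/10}).$$

The first term on the right is purely imaginary. Finally, $T(r;\mu,0)=F(r,\cosh\pi\mu)$ has modulus at most $e$, by (3.2). ∎

### 5.5. Proof of the termwise bound

By periodicity we may take $|\operatorname{Im}\mu|\le1$. On $S_x$ one has $\pi x\le|r|\le2\pi x/\sqrt3$. In the notation of Lemma 3.1, this gives

$$\ell\ge0.79,\qquad\frac{\operatorname{Re}r^2}{16}\le0.617x^2,\qquad\frac2{x^2}\Big|\frac r8\Big|^4\le0.085x^2.$$

Note that $0.79-1.5+0.617+0.085<0$. So for $|y|\ge3x/2$ and large $x$, the bound (3.6) gives

$$\ln|\Phi(x+iy,r)|\le-0.79y^2+\frac\pi3x|y|+O(|y|)\le-\frac{y^2}{20}.$$

Put $N=\lceil3x/4\rceil$. The terms with $|m|>N$ then contribute at most $1$ to the sum in Theorem 5.1. By Lemma 5.3, the trigonometric polynomial

$$Q(\vartheta)=\sum_{|m|\le N}e^{-im\vartheta}\,\Phi(\mu+2im,r)$$

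is bounded by $\exp O(x^{9/10})$ for real $|\vartheta|\le\pi/4$.

Now $|Q(\vartheta)|^2+|Q(-\vartheta)|^2$ is a polynomial of degree at most $2N$ in $X=\cos\vartheta$, and we have bounded it on $[1/\sqrt2,1]$. The increasing affine map of this interval onto $[-1,1]$ sends $[-1,1]$ into $[-13,1]$. By Chebyshev's inequality, a polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $26^d$ on $[-13,13]$. Hence

$$\max_{\vartheta\in\mathbb R}|Q(\vartheta)|\le26^N\exp O(x^{9/10}).$$

Each of the $2N+1$ coefficients of $Q$ obeys the same bound. Since $26^{3/4}<12$, Theorem 5.1 follows. ∎

## 6. The integrals $D_n$: general solution and its consequences

### 6.1. General solution

Put $x_k=\sqrt{\mu_k^2+1}$, so that $\mu_k<x_k<\mu_{k+1}$. The ellipse

$$\mathcal L_k=\{\cosh\pi\mu:\ \operatorname{Re}\mu=x_k\}$$

encloses $z_0,\dots,z_k$ and no other $z_j$.

**Lemma 6.1.** *On $\mathcal L_k$ one has $\mathcal D(z)=O(e^{4\pi x_k/5})$ as $k\to\infty$.*

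**Proof.** Write $x=x_k$, $R=\pi x$ and $\rho=2R/\sqrt3$. Since $|z|\le e^R$, the last two terms of (3.7) are $O(x^s)$ by (3.2).

To estimate the first term, let $\Gamma$ be the path that runs from $R$ along $S_x$ to $\rho e^{i\pi/6}$, and then along the circle $|r|=\rho$ to $i\rho$. Let $\bar\Gamma$ be its mirror image in the real axis. For $\mu=x+iy$ with any real $y$, put

$$\omega=e^{i\pi(\mu_0^2-\mu^2)}=-e^{i\pi y^2+2\pi xy}.$$

If $|y|\le\frac12$, then $\operatorname{Re}\omega\le0$. Otherwise $|\ln|\omega||\ge\pi$. In both cases

$$|\omega-1|\ge\tfrac12\max(1,e^{2\pi xy}).\tag{6.1}$$

We claim that

$$g_R(\mu)=\frac1{\omega-1}\int_\Gamma r^{s-1}\Phi(\mu,r)\,dr+\frac1{\omega^{-1}-1}\int_{\bar\Gamma}r^{s-1}\Phi(\mu,r)\,dr .\tag{6.2}$$

By (1.11), it suffices to check this on a monomial $r^{a-1}$ with $a=\mu_j^2-\mu^2$, for which $e^{i\pi a}=\omega$. The two integrals then equal $(\rho^ae^{\pm i\pi a/2}-R^a)/a$. Their combination in (6.2) is $R^a/a$, as required.

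We next sum the first term of (6.2) over $\mu+2i\mathbb Z$. By Theorem 5.1 and (6.1), the segment $S_x$ contributes $O(x^s12^x)$.

On the circular arc, $0.79\le\ell\le0.791$ and $\operatorname{Re}r^2/16\le\rho^2/32\le0.412x^2$. Since $0.791-1.5+0.412+0.085<-0.21$, the bound (3.6) gives, for large $x$,

$$|\Phi(\mu,r)|\le e^{2xy\varphi}\,e^{-(x^2+y^2)/5}.$$

As $0\le\varphi\le\pi/2$, inequality (6.1) yields $e^{2xy\varphi}/|\omega-1|\le2$. So the arc contributes $O(1)$ in total.

The second term of (6.2) is the complex conjugate of the first term evaluated at $\bar\mu$, and obeys the same bound. Thus $\mathcal D(z)=O(x^s12^x)$. The lemma follows because $12<e^{4\pi/5}$. ∎

**Theorem 6.1.** *For $s>1/4$ one has $b_k=O(\Delta_k^{4/5})$, and (1.7) holds, with absolute convergence, for every $n\ge1$.*

**Proof.** Set $D_0(s)=0$. By Lemma 3.2 and the residue theorem, for every $n\ge0$,

$$\frac{D_n(s)}{(2\pi)^n}-\sum_{j=0}^kb_jz_j^{-n}=\frac1{2\pi i}\oint_{\mathcal L_k}\frac{\mathcal D(z)}{z^{n+1}}\,dz=O\big(e^{(4/5-n)\pi x_k}\big).$$

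For $n\ge1$ the right-hand side tends to zero as $k\to\infty$, which proves (1.7).

For $n=0$, subtract the formulae for $k$ and $k-1$ and use $x_k\le\mu_k+1$. This gives $b_k=O(z_k^{4/5})$. Since $\sum_kz_k^{-1/5}<\infty$, the convergence is absolute. ∎

### 6.2. Generating function, amplitudes and decay

Summing (1.7) over $n$ gives the partial fraction expansion

$$\mathcal D(z)=\sum_{k\ge0}\frac{b_k\,z}{z_k-z}.$$

For $s=2$ we have $I_\pm=\frac\pi2[\mathcal D(1)\mp\mathcal D(-1)]$. Therefore

$$I_+=\pi\sum_k\frac{b_kz_k}{z_k^2-1},\qquad I_-=\pi\sum_k\frac{b_k}{z_k^2-1}.$$

Inserting (1.6) yields (1.8).

The tail of (1.7) obeys

$$\sum_{j\ge k}|b_j|\Delta_j^{-n}\le\Delta_k^{1-n}\sum_{j\ge0}\frac{|b_j|}{\Delta_j}.$$

The case $k=1$ is (1.9). Note that $b_0>0$, because $P_0=1$ and $c(\mu)>0$ for real $\mu$.

### 6.3. Absence of a linear recurrence

**Theorem 6.2.** *Let $s=2$. Then $b_p\ne0$ for every prime $p\equiv3\pmod7$. Consequently, $D_n$ satisfies no nontrivial linear recurrence with coefficients polynomial in $n$.*

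**Proof.** By quadratic reciprocity, $-7$ is not a square modulo $p$. So for every integer $h$, the number

$$4(h^2+\mu_p^2)=4h^2+7+8p$$

is prime to $p$.

Let $\mathbb Z_{(p)}$ be the ring of rationals whose denominators are prime to $p$. Every factor $h\pm i\mu_p$ of $\Pi_{YZ}(\mu_p)$ is then a unit of the ring $\mathbb Z_{(p)}[i\mu_p]$. For $j<p$, the rational number $B_j(\mu_p)$ belongs to this ring by (1.4), and hence to $\mathbb Z_{(p)}$.

In the sum (1.5) for $P_p(\mu_p)$, all terms with $j\ge1$ therefore lie in $\mathbb Z_{(p)}$. The term with $j=0$ is $4^p/p!$, which does not. Thus $P_p(\mu_p)\ne0$ and $b_p\ne0$.

By Dirichlet's theorem, $\mathcal D$ has infinitely many poles. A recurrence would give a linear differential equation with polynomial coefficients for $\mathcal D$. A solution of such an equation has only finitely many singular points, a contradiction. ∎

## 7. Asymptotic analysis of the integrals $E_n$

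In this section $\mu_0=\sqrt7/2$ and $z_0=\cosh\pi\mu_0$.

### 7.1. A determinantal generating function

Let $\mathsf K_L$ be the integral operator on $L^2(0,L)$ with kernel $\mathsf k(\theta-\theta')$, where $\mathsf k(y)=1/(2\pi\cosh\frac y2)$. The Fourier transform of $\mathsf k$ is $1/\cosh\pi\xi$. Hence $0\le\mathsf K_L\le1$, and $\operatorname{tr}\mathsf K_L=L/2\pi$. By (3.1),

$$W(L,z):=\det(1+z\mathsf K_L)=1+\sum_{n\ge1}\Big(\frac z{2\pi}\Big)^n\int_{0=\theta_1<\dots<\theta_n}(L-\theta_n)_+\prod_{i<j}\tanh^2\frac{\theta_i-\theta_j}2\,d\theta_2\cdots d\theta_n .$$

The substitution $u_k=e^{-\theta_k}$ in (1.2) has Jacobian $e^{-\theta_n}=\int_0^\infty e^{-L}(L-\theta_n)_+\,dL$. Consequently,

$$\mathcal E(z):=\sum_{n\ge1}E_n\Big(\frac z{2\pi}\Big)^n=2\int_0^\infty e^{-L}\big(W(L,z)-1\big)\,dL,\tag{7.1}$$

whenever the integral converges with $|z|$ in place of $z$.

Let $\Omega=\mathbb C\setminus(-\infty,-1]$, and write $z=\cosh\pi\mu$ with $|\operatorname{Im}\mu|<1$. Both $\mu^2$ and

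$$J(z)=\int_0^\infty\frac{(\cosh(y/2)-\cos\mu y)^2}{y\sinh^2y}\,dy$$

are holomorphic functions of $z\in\Omega$.

**Lemma 7.1.** *For each compact subset of $\Omega$ there is $\delta>0$ such that, uniformly on it,*

$$\ln W(L,z)=\tfrac12(\mu^2+\tfrac14)L+J(z)+O(e^{-\delta L}),\qquad L\to\infty.\tag{7.2}$$

**Proof.** For small $|z|$, the theorem of Kac (1954) states that

$$\ln W=L\,\varsigma(0)+\int_0^\infty y\,\varsigma(y)^2\,dy+o(1),\qquad\varsigma(y)=\frac1{2\pi}\int_{\mathbb R}e^{-i\xi y}\ln\Big(1+\frac z{\cosh\pi\xi}\Big)d\xi .$$

The standard integral

$$\int_{\mathbb R}\frac{\cos\xi y\;d\xi}{\cosh\pi\xi+\cosh\pi\mu}=\frac{2\sin\mu y}{\sinh\pi\mu\,\sinh y}$$

gives $\partial_\mu\varsigma=\sin\mu y/\sinh y$. Since $\varsigma=0$ at $\mu=i/2$, we obtain

$$\varsigma(y)=\frac{\cosh(y/2)-\cos\mu y}{y\sinh y}.$$

This identifies the two main terms in (7.2).

To estimate the remainder, expand $\ln W$ in the traces

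$$\operatorname{tr}\mathsf K_L^j=\int_{y_1+\dots+y_j=0}(L-d)_+\prod_{i=1}^j\mathsf k(y_i)\,dy_1\cdots dy_{j-1}.$$

Here $d\le\frac12\sum_i|y_i|$ is the diameter of the closed loop with steps $y_i$. We have

$$(L-d)_+=L-d+(d-L)_+,\qquad(d-L)_+\le e^{-L/2}\prod_ie^{|y_i|/4}.$$

Since $\mathsf k(y)e^{|y|/4}$ is bounded and integrable, the remainder in (7.2) is $O(e^{-L/2})$ in a small disc around $z=0$.

On compact subsets of $\Omega$ the remainder is holomorphic and $O(L)$, because $0\le\mathsf K_L\le1$ and $\operatorname{tr}\mathsf K_L=L/2\pi$. The two-constants theorem now gives (7.2). ∎

### 7.2. The dominant pole

**Theorem 7.1.** *For some $q<1$, one has $E_n=e_0\Delta_0^{-n}(1+O(q^n))$, with $e_0$ given by (1.10).*

**Proof.** For $0<z<z_0$ one has $\frac12(\mu^2+\frac14)<1$. By Lemma 7.1, formula (7.1) therefore holds for $|z|<z_0$. The same lemma shows that

$$\mathcal E(z)-\frac{4e^{J(z)}}{\mu_0^2-\mu^2}$$

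extends holomorphically to a neighbourhood of $z_0$. So $\mathcal E$ has a simple pole at $z_0$, with principal part $e_0z_0/(z_0-z)$.

For $0\le a\le1$,

$$|1+za|^2=(1+|z|a)^2-2a(|z|-\operatorname{Re}z)\le(1+|z|a)^2\exp\Big(-\frac{2a(|z|-\operatorname{Re}z)}{(1+|z|)^2}\Big).$$

Multiplying over the eigenvalues $a$ of $\mathsf K_L$, we obtain

$$|W(L,z)|\le W(L,|z|)\exp\Big(-\frac{L(|z|-\operatorname{Re}z)}{2\pi(1+|z|)^2}\Big).$$

Together with Lemma 7.1, this shows that the integral (7.1) converges uniformly near every point of the circle $|z|=z_0$ other than $z_0$. Hence $\mathcal E(z)-e_0z_0/(z_0-z)$ is holomorphic in a disc of radius larger than $z_0$. Cauchy's estimate completes the proof. ∎

## 8. Conclusions and open problems

We have evaluated all the Ising susceptibility integrals by the single series (1.7). In it, the dimension $n$ enters only as an exponent. The series gives the decay constant $\cosh(\pi\sqrt7/2)/2\pi$, all exponentially small corrections, and the critical amplitudes. The integrals $E_n$ decay at the same rate. The following questions remain open.

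**(I) Sign and size of $b_k$.** The first few $b_k$ are positive and vary slowly, whereas we have proved only $b_k=O(\Delta_k^{4/5})$. If all of them are positive, then $(D_n)_{n\ge1}$ is a Hausdorff moment sequence. Is this so, and how does $b_k$ behave for large $k$?

**(II) An exact series for $E_n$.** We have determined only the dominant pole of $\mathcal E(z)$. An analogue of (1.7) would require a termwise bound for the Wiener–Hopf determinant $W(L,z)$.

**(III) Closed forms.** For $n\le4$, the series (1.7) sums to the values listed in Section 2.2. A direct derivation of these values from the series might indicate whether $D_5$ has a similar closed form.

## Appendix A. Asymptotics of $c(\mu)$

By complex conjugation we may assume $\operatorname{Im}\mu\ge0$. Let $\Psi=\Gamma'/\Gamma$. The identity

$$\frac d{dw}\ln G(1+w)=\tfrac12\ln2\pi-\tfrac12-w+w\,\Psi(1+w)$$

gives

$$\frac d{d\mu}\ln c(\mu)=\mu\,[\Psi(1+i\mu)+\Psi(1-i\mu)-2].$$

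Put $w=-i\mu$, so that $\operatorname{Re}w\ge0$ and $|w|\ge\varepsilon$. We use

$$\Psi(1+w)=\Psi(w)+\frac1w,\qquad\Psi(1-w)=\Psi(w)+\pi\cot\pi w,\qquad\Psi(w)=\ln w-\frac1{2w}+O(|w|^{-2}).$$

These yield

$$\frac d{d\mu}\ln c(\mu)=2\mu\ln\mu-2\mu+\frac{2\pi i\mu}{e^{2\pi\mu}-1}+O(|\mu|^{-1}).$$

The first two terms integrate to $\mu^2(\ln\mu-\frac32)$. The third has a primitive that is $O(|\mu|)$ in $\operatorname{Re}\mu\ge\varepsilon$, obtained by integrating horizontally from $+\infty$. This proves (3.5).

## Appendix B. Normal form of the radial sinh-Gordon equation

Assume (5.8), with $|r|$ large in terms of $\Lambda$. Let $\mathcal R$ stand for any quantity that is $O(|r|^{5\kappa-2})$ with a constant depending on $\Lambda$ only. By (5.2), the function $w=r^{1/2}\psi$ satisfies

$$w''=\frac{r^{1/2}}2\sinh\frac{2w}{r^{1/2}}-\frac w{4r^2}=w+\frac{2w^3}{3r}+\mathcal R.\tag{B.1}$$

Equivalently,

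$$p'=p+\frac{(p+q)^3}{3r}+\mathcal R,\qquad q'=-q-\frac{(p+q)^3}{3r}+\mathcal R .$$

For a cubic monomial this implies $(p^aq^b/r)'=(a-b)\,p^aq^b/r+\mathcal R$. Applying this to (5.7), we find

$$U'=p+\frac{4(p+q)^3-3q^3-6pq^2-6p^3}{12r}+\mathcal R=U+\frac{p^2q}r+\mathcal R .$$

In the same way, $V'=-V-pq^2/r+\mathcal R$. Replacing $p,q$ by $U,V$ in the cubic terms costs a further $\mathcal R$. Hence

$$U'=\Big(1+\frac{UV}r\Big)U+\mathcal R,\qquad V'=-\Big(1+\frac{UV}r\Big)V+\mathcal R .$$

Since $U$, $V$ and $r^{\pm\lambda}$ are all $O(|r|^\kappa)$, equations (5.9) follow.
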